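\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title[Plethystic isomorphisms in eight or more variables]
{The classification of plethystic isomorphisms in eight or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a complex vector space of dimension at least $8$. We determine all
isomorphisms $\nabla^\lambda\Sym^\ell V\cong\nabla^\mu\Sym^m V$ of
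representations of $\SL(V)$, with no restriction on the Schur functors
$\nabla^\lambda$, $\nabla^\mu$ or on the degrees $\ell$, $m$. Apart from
tautologies there are only $\bigwedge^2\Sym^2V\cong\nabla^{(3,1)}V$ and its dual.
For fixed $\ell$, we show that the convex hull of the weights already determines
the representation. The main step is a theorem on the ways in which a hyperplane
can divide the lattice points of a simplex.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$, and write $\nabla^\lambda$ for
the Schur functor of a partition $\lambda$. Following Paget and Wildon \cite{PW},
we call an isomorphism
\begin{equation}\label{eq:iso}
\nabla^\lambda\Sym^\ell V\cong\nabla^\mu\Sym^m V
\end{equation}
of representations of $\SL(V)$ \emph{plethystic}. When $n=2$ such isomorphisms are
plentiful. They include Hermite reciprocity, its extensions by King \cite{King}
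and Manivel \cite{Manivel}, and the many further families found in \cite{PW}.
That paper classifies them for several types of partition. It also points out
that with three variables there are again coincidences that do not come from
identities between symmetric functions.

Here we solve the classification problem completely for every $n\ge8$. The
dimensions $3\le n\le7$ are not settled; see Remark~\ref{rem:small}.

\subsection*{Main results}
Put $N_\ell=\dim\Sym^\ell V$. The representation $\nabla^\lambda\Sym^\ell V$ is
zero if $\lambda$ has more than $N_\ell$ parts, and is unchanged by deleting
columns of length $N_\ell$. It is therefore enough to consider partitions that
are \emph{$\ell$-reduced}, meaning non-empty and with fewer than $N_\ell$ parts.

\begin{theorem}\label{thm:main}
Let $n\ge8$ and $1\le\ell\le m$. Let $\lambda$ be $\ell$-reduced and let $\mu$ be
$m$-reduced. Then \eqref{eq:iso} holds precisely in the following cases:
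\begin{itemize}
\item[(i)] $\ell=m$ and $\lambda=\mu$;
\item[(ii)] $\ell=1$, $m\ge2$, and $(\lambda,\mu)$ is $\bigl((m),(1)\bigr)$ or
$\bigl((m^{n-1}),(1^{N_m-1})\bigr)$;
\item[(iii)] $\ell=1$, $m=2$, and $(\lambda,\mu)$ is $\bigl((3,1),(1,1)\bigr)$ or
$\bigl((3^{n-2},2),(1^{N_2-2})\bigr)$.
\end{itemize}
\end{theorem}

In (ii) and (iii) the second isomorphism is the dual of the first. Its two sides
have different polynomial degrees, so we obtain the following corollary.

\begin{corollary}
Let $n\ge8$, let $\lambda$ be $\ell$-reduced and let $\mu$ be $m$-reduced. If the
plethysms $s_\lambda\circ s_\ell$ and $s_\mu\circ s_m$ agree in $n$ variables, then
they are equal as symmetric functions.
\end{corollary}

For $n=2$ and each $\ell\ge5$ there are infinitely many isomorphisms with
$\ell=m$ in which $\mu$ is neither $\lambda$ nor its complement
\cite[Theorem~1.10]{PW}. Our second theorem shows that for $n\ge8$ a small part
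of the character is enough to recover $\lambda$. Let $P(\lambda,\ell)\subseteq\R^n$
be the convex hull of the weights of $\nabla^\lambda\Sym^\ell V$, and write $\equiv$
for equality up to translation.

\begin{theorem}\label{thm:polytope}
Let $n\ge8$ and let $\lambda$, $\mu$ be $\ell$-reduced. If
$P(\lambda,\ell)\equiv P(\mu,\ell)$ then $\lambda=\mu$.
\end{theorem}

In particular, $\lambda$ is determined by $\ell$ and the dominance-maximal
constituents of $\nabla^\lambda\Sym^\ell V$. Both theorems rest on a result about
lattice points. Let $S_m$ be the set of monomials of degree $m$ in $n$ variables,
identified with their exponent vectors. A \emph{height} is a linear form on $\R^n$.

\begin{definition}
Monomials $u,u'\in S_m$ form a \emph{long pair} if they have no variable in common
and the integer vector $u'-u$ is primitive. An integer $k$ is \emph{exposed} in
$S_m$ if, for some height, one level set of $S_m$ is a long pair and exactly $k-1$
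monomials lie below it.
\end{definition}

\begin{theorem}\label{thm:exposed}
If $n\ge8$ then every $k$ with $m<k<N_m-m$ is exposed in $S_m$.
\end{theorem}

When $k$ is exposed, the number of columns of length $k$ in $\mu$ is the lattice
length of a face of $P(\mu,m)$, in a direction that no smaller degree can produce.
Short columns need a separate argument, as the following example shows.

\begin{example}
The plethysms $s_{(5,2,2)}\circ s_2$ and $s_{(2,2,2)}\circ s_3$ agree in two
variables, by Hermite reciprocity. By \eqref{eq:mink} and \eqref{eq:stable} below,
they have the same weight polytope for every $n\ge2$. But for $n=3$ their
dimensions are $6000$ and $4950$.
\end{example}

\subsection{Outline}
In \S\ref{sec:background} we describe the faces of $P(\lambda,\ell)$ and state the
facts we need about two variables. We prove Theorem~\ref{thm:exposed} in
\S\ref{sec:exposed}. In \S\ref{sec:polytopes} we deduce Theorem~\ref{thm:polytope}
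and reduce the case $\ell<m$ to partitions whose columns are very short or very
long. These are treated in \S\ref{sec:short}.

\subsection{Earlier work}
Bowman and Paget \cite{BP} found all equalities between plethysms of two Schur
functions in infinitely many variables. They allow an arbitrary inner partition,
which we do not. Their theorem does not decide \eqref{eq:iso}, because passing to
$n$ variables discards every constituent with more than $n$ parts. The idea of
telling plethysms apart by their extreme constituents is theirs, and builds on the
description of these constituents in \cite{PWmax,dBPW}. The case $\ell=1$ of
Theorem~\ref{thm:main} asks when $\nabla^\mu\Sym^mV$ is irreducible, and is part of
Dynkin's classification \cite{Dynkin}. For $n=2$, analogues of \eqref{eq:iso} in
positive characteristic are studied in \cite{MW}.

The polytopes $P((1^k),\ell)$ are examples of $k$-set polytopes \cite{EVW}, and are
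close to the corner cut polyhedra of \cite{OS}. Their Minkowski sums appear in
\cite{CLLPPS} as bosonic spectral polytopes. Following the order of a point set as
a hyperplane turns is a standard device in that subject. The difficulty here is
that lattice points often cross the hyperplane several at a time, while we must
reach every value of $k$.

\section{Background}\label{sec:background}

From now on $n\ge8$. For standard facts on Schur functions see
\cite[Chapter~7]{Stanley}.

\subsection{Characters}
The character of $\nabla^\lambda\Sym^\ell V$ is $s_\lambda(S_\ell)$, the Schur
function evaluated at the monomials in $S_\ell$. It is homogeneous, so
\eqref{eq:iso} holds if and only if
\begin{equation}\label{eq:char}
s_\lambda(S_\ell)=(x_1\cdots x_n)^e\,s_\mu(S_m)\quad\text{for some }e\in\Z.
\end{equation}
In that case $P(\lambda,\ell)\equiv P(\mu,m)$. Let
$c_k(\lambda)=\lambda_k-\lambda_{k+1}$ be the number of columns of length $k$ in
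$\lambda$. Passing to the dual representation exchanges $c_k$ and $c_{N_\ell-k}$.

Given a height $h$, list $S_\ell$ as $u_1,\ldots,u_{N_\ell}$ in weakly increasing
order of height, and let $B_1,\ldots,B_r$ be its level sets in the same order.

\begin{lemma}\label{lem:initial}
The terms of least height in $s_\lambda(S_\ell)$ have sum
$\prod_i s_{\lambda^{(i)}}(B_i)$, where $\lambda^{(i)}=(\lambda_k:u_k\in B_i)$.
\end{lemma}

\begin{proof}
We have $s_\lambda(S_\ell)=\sum\prod_i s_{\nu^i/\nu^{i-1}}(B_i)$. The sum is over
chains $\varnothing=\nu^0\subseteq\cdots\subseteq\nu^r=\lambda$ in which $\nu^i$ has
at most $|B_1|+\cdots+|B_i|$ parts. A summand has height
\[ h(B_r)|\lambda|-\sum_{i<r}\bigl(h(B_{i+1})-h(B_i)\bigr)|\nu^i|. \]
This is least exactly when each $\nu^i$ consists of the first $|B_1|+\cdots+|B_i|$
parts of $\lambda$.
\end{proof}

\subsection{Edges}
Write $P_k^\ell=P((1^k),\ell)$. This is the convex hull of the sums of $k$ distinct
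vectors in $S_\ell$, so $P^\ell_{N_\ell-k}\equiv-P_k^\ell$. By
Lemma~\ref{lem:initial}, the minimum of $h$ on $P(\lambda,\ell)$ is
$\sum_k\lambda_kh(u_k)$. Hence there is a Minkowski decomposition
\begin{equation}\label{eq:mink}
P(\lambda,\ell)=\sum_kc_k(\lambda)P_k^\ell .
\end{equation}

Let $v\in\Z^n$ be primitive with coordinate sum zero, and let $|v|$ be the sum of
its positive coordinates. Say that $h$ is \emph{$v$-generic} if the integer vectors
of coordinate sum zero in its kernel are exactly the multiples of $v$. Such heights
are dense among those vanishing at $v$.

If $h$ is $v$-generic then the lowest face of $P=P(\lambda,\ell)$ is a translate of
$[0,e_h(P)]\,v$ for some $e_h(P)\in\N_0$. The function $e_h$ is translation
invariant and additive on Minkowski sums. Moreover $e_h(P_k^\ell)>0$ if and only if
$h(u_k)=h(u_{k+1})$.

\begin{lemma}\label{lem:edge}
\leavevmode
\begin{itemize}
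\item[(i)] If $h$ is $v$-generic and $|v|>\ell$ then $e_h(P(\lambda,\ell))=0$.
\item[(ii)] If $k$ is exposed in $S_m$ then there are $v$ with $|v|=m$ and a
$v$-generic $h$ such that $e_h(P(\mu,m))=c_k(\mu)$ for all $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), no two elements of $S_\ell$ differ by a multiple of $v$. In (ii), let $v$ be
the difference of a long pair exposing $k$, and perturb the height so that it is
$v$-generic. Then the long pair is the only level set of $S_m$ with more than one
element, and it occupies positions $k$ and $k+1$. Now use \eqref{eq:mink}.
\end{proof}

\subsection{Two variables}
Put $[a]=1+q+\cdots+q^{a-1}$ and $A_\ell=(1,q,\ldots,q^\ell)$. A product
$[a_1]\cdots[a_r]$ with $a_i\in\N$, together with $r$, determines the multiset of
the $a_i$ \cite[Lemma~3.2]{PW}. Let $C(\alpha)$ and $H(\alpha)$ be the multisets of
contents and hook lengths of a partition $\alpha$. The next lemma is contained in
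\cite[Theorem~3.4 and Proposition~4.7]{PW}.

\begin{lemma}\label{lem:PW}
Let $\alpha$ and $\beta$ be non-empty partitions with at most $\ell$ and $m$ parts,
respectively. If $s_\alpha(A_\ell)/s_\beta(A_m)$ is a power of $q$, then
$\alpha_1+\ell=\beta_1+m$ and, as multisets,
\[ \bigl(C(\alpha)+\ell+1\bigr)\cup H(\beta)=\bigl(C(\beta)+m+1\bigr)\cup H(\alpha).\]
\end{lemma}

\section{Exposed integers}\label{sec:exposed}

Theorem~\ref{thm:exposed} is clear when $m=1$, so let $m\ge2$. In this section we
name the variables
\[ x_1,\ x_2,\qquad y_1,\ldots,y_{n-4},\qquad z_1,\ z_2 . \]
For $0\le c\le j\le m$, the \emph{cell} $(j,c)$ is the set of monomials having
$x$-degree $m-j$, $y$-degree $j-c$ and $z$-degree $c$. The cells with a given $j$
form \emph{row} $j$. Let $E_j$ be the number of monomials in rows $0,\ldots,j$. Thus
\[ E_1=m+1+(n-2)m. \]
Negating the height shows that $k$ is exposed if and only if $N_m-k$ is exposed.

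\subsection{The first row}

\begin{lemma}\label{lem:first}
Every $k$ with $m+1\le k\le E_1-m$ is exposed.
\end{lemma}

\begin{proof}
Give $x_1$, $x_2$, $y_1$ the heights $0$, $1$, $m$. Give $y_2$ and $y_3$ non-integral
heights greater than $m/2$, and give all other variables heights greater than $m$.
The level set of height $m$ is the long pair $\{x_2^m,\,x_1^{m-1}y_1\}$. Below it lie
$m$ monomials in $x_1,x_2$, and some monomials $x_1^{m-1-t}x_2^ty_i$ with
$i\in\{2,3\}$. For each $i$, the number of the latter can be given any value from
$0$ to $\lceil m/2\rceil$. This exposes $m+1,\ldots,2m+1$.

Now let $K$ be a large integer. Give $x_1$, $x_2$, $z_1$, $z_2$ the heights $0$, $1$,
$K$, $K+m-1$, and give each $y_i$ a non-integral height between $K-1$ and $K+m$. The
level set of height $K+m-1$ is the long pair $\{x_2^{m-1}z_1,\,x_1^{m-1}z_2\}$. Below
it lie the $m+1$ monomials of row $0$ and $m-1$ monomials involving $z_1$. Each $y_i$
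contributes any chosen number from $0$ to $m$ of further monomials. This exposes the
integers from $2m+1$ to $2m+1+(n-4)m=E_1-m$.
\end{proof}

\subsection{Probes}
For $\tau\in\R$, order the cells by the value of $\tau j+c$. Two distinct cells
\emph{meet at time $\tau$} if their values agree. We let $\tau$ decrease from
infinity and follow the position of a long pair. If two monomials pass the pair
together then a position is skipped. We recover it by carrying along a third
monomial, which can be put on either side of the pair.

\begin{definition}
Let $Q$ be a cell and let $\sigma>0$. A \emph{$\sigma$-probe} in $Q$ is a set
$T\subseteq Q$ of two or three affinely independent monomials, containing a long
pair, such that:
\begin{itemize}
\item[(a)] the affine hull of $T$ contains no other monomial of $Q$;
\item[(b)] at each time $\tau\ge\sigma$, the cell $Q$ meets at most $|T|-1$ cells;
\item[(c)] no cell met by $Q$ at such a time contains two distinct monomials whose
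difference is parallel to the affine hull of $T$.
\end{itemize}
\end{definition}

If $|T|=2$ then (a) and (c) are automatic, since no other pair in $S_m$ is parallel
to a long pair.

\begin{lemma}\label{lem:slide}
Let $T$ be a $\sigma$-probe in $Q$. Let $p$ and $p'$ be the numbers of monomials in
the cells preceding $Q$ when $\tau$ is large and when $\tau$ is slightly less than
$\sigma$, respectively. There exists $r$ with $1\le r<|Q|$ such that all integers
from $p+r$ to $p'+r$ are exposed. If $|T|=2$ and $Q$ is symmetric about the midpoint
of $T$, then we may take $r=|Q|/2$.
\end{lemma}

We call $p+r$ and $p'+r$ the \emph{initial} and \emph{final positions} of the probe.
Either may be the greater.

\begin{proof}
Choose a height $\eta$ such that two elements of $S_m$ have the same value of $\eta$
exactly when their difference is parallel to the affine hull of $T$. Let $r-1$ be the
number of monomials of $Q$ below $T$ for $\eta$. In the symmetric case $r=|Q|/2$.
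Regard $j$ and $c$ as linear forms, and put
\[ h_\tau=\tau j+c+\varepsilon\eta, \]
where $\varepsilon>0$ is small. Let $\pi(\tau)-1$ be the number of monomials below
$T$ for $h_\tau$. As $\tau$ runs from a large value to one slightly less than
$\sigma$, the number $\pi(\tau)$ goes from $p+r$ to $p'+r$.

By (a), a monomial in the row of $Q$ but not in $T$ is never level with $T$. A monomial
in another row is level with $T$ for just one $\tau$. As $\varepsilon\to0$, this
$\tau$ tends to the time at which its cell meets $Q$. So by (b) and (c), for each
$\tau$ in our range at most $|T|-1$ monomials outside $T$ are level with $T$. Hence
$\pi$ changes in steps of size at most $|T|-1$.

Between steps, $T$ is a level set. If $|T|=2$ this shows that $\pi(\tau)$ is exposed.
If $|T|=3$ then, by affine independence, we can perturb $h_\tau$ so that the long pair
stays level and the third monomial moves up or down. Thus both $\pi(\tau)$ and
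$\pi(\tau)+1$ are exposed. In neither case is an integer missed.
\end{proof}

\begin{lemma}\label{lem:probes}
Let $2\le j\le m-1$. Put $c=\max(j-2,1)$ and $\sigma=c/2$. Then each of the cells
$L=(j+1,0)$ and $R=(j-1,c)$ contains a $\sigma$-probe.
\end{lemma}

\begin{proof}
For $L$, put $a=m-j-1$ and $b=j+1$, and let $T$ consist of
\[ u=x_1^ay_1^b,\qquad u'=x_2^ay_2^{b-1}y_4,\qquad u''=x_1^ay_2y_3^{b-1}. \]
Then $\{u,u'\}$ is a long pair. The vector $w=s(u'-u)+t(u''-u)$ has coordinates
\[ -(s+t)b,\qquad s(b-1)+t,\qquad t(b-1),\qquad s \]
at $y_1,\ldots,y_4$. So if $w$ is integral then $s,t\in\Z$. If $u+w$ is a monomial then
$s,t\ge0$ and $s+t\le1$, which gives (a).

A cell meeting $L$ at time $\tau\ge\sigma$ has the form $(j+1-i,i\tau)$ with $i\ge1$.
Its $y$-degree is $b-i(1+\tau)$. Since $b<3(1+\sigma)$, we have $i\le2$, which gives
(b). This $y$-degree is less than $b-1$. So if $w$ is a difference of monomials in the
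cell then its $y_1$- and $y_3$-coordinates force $s+t=t=0$. This gives (c).

For $R$, suppose first that $j=2$, so $R=(1,1)$. Take
$T=\{x_1^{m-1}z_1,\,x_2^{m-1}z_2\}$. At a time $\tau>0$, the only cell that $R$ can meet
is $(1+1/\tau,0)$, so (b) holds.

If $j\ge3$ then $R$ has $y$-degree $1$. Put $a=m-j+1$ and let $T$ consist of
\[ u=x_1^ay_1z_1^c,\qquad u'=x_2^ay_2z_2^c,\qquad u''=x_1^ay_3z_2^c. \]
Again $\{u,u'\}$ is a long pair. Now $w=s(u'-u)+t(u''-u)$ has coordinates $-(s+t)$, $s$,
$t$ at $y_1,y_2,y_3$. As before, an integral $w$ has $s,t\in\Z$, and (a) follows.

A cell meeting $R$ at time $\tau\ge\sigma$ has the form $(j-1+i,c-i\tau)$ with $i\ne0$.
Its $y$-degree $1+i(1+\tau)$ and its $z$-degree $c-i\tau$ are non-negative, so
$i\in\{1,2\}$. This gives (b). The cell has $x$-degree less than $a$ and $z$-degree less
than $c$. Since $w$ has coordinates $sa$ at $x_2$ and $(s+t)c$ at $z_2$, we get (c).
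\end{proof}

\subsection{Proof of Theorem~\ref{thm:exposed}}
Let $2\le j\le m-1$ and take the probes in Lemma~\ref{lem:probes}. For large $\tau$ the
cells are ordered by rows, and within each row by $c$. So the probe in $R$ has initial
position less than $E_{j-1}$, and the probe in $L$ has initial position greater than
$E_j$. When $j=2$, the cell $R$ is the last in row $1$. It has $2m$ elements and is
symmetric about the midpoint of its probe, so the initial position is $E_1-m$.

The cells $R$ and $L$ meet at time $\sigma$, and for smaller $\tau$ the cell $L$ precedes
$R$. Hence the final position of the probe in $L$ is less than that of the probe in $R$.
The two intervals given by Lemma~\ref{lem:slide} therefore cover every integer between
the two initial positions. Letting $j$ vary, we see that if $m\ge3$ then all integers
from $E_1-m$ to $E_{m-1}$ are exposed.

For the last row take $Q=(m-1,m-1)$ and $T=\{x_1z_1^{m-1},\,x_2z_2^{m-1}\}$. At positive
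times $Q$ meets only cells in row $m$, so $T$ is a $1$-probe. Again $|Q|=2m$ and $r=m$,
and the initial position is $E_{m-1}-m$. For $\tau$ slightly less than $1$, the only
cells after $Q$ are $(m,m-1)$ and $(m,m)$, of sizes $(n-4)m$ and $m+1$. The final
position is therefore
\[ N_m-m-(n-4)m-(m+1)=N_m-(E_1-m). \]
So for every $m\ge2$, all integers from $E_1-m$ to $N_m-(E_1-m)$ are exposed.
Lemma~\ref{lem:first} and the symmetry $k\mapsto N_m-k$ supply the rest. \qed

\section{Weight polytopes}\label{sec:polytopes}

\subsection{Equal degrees}
Columns outside the range of Theorem~\ref{thm:exposed} are detected by shorter edges.

\begin{lemma}\label{lem:shortedge}
Let $1\le k\le\ell$. There are $v$ with $|v|=\max(k-1,1)$ and a $v$-generic height $h$
such that $e_h(P_k^\ell)>0$, and $e_h(P_i^\ell)=0$ whenever $i<k$ or $i\ge N_\ell-\ell$.
\end{lemma}

\begin{proof}
Give $x_1$, $x_2$, $x_3$ the heights $0$, $1$, $k-1$. Give $x_4,\ldots,x_n$ heights greater
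than $k$ which, together with $1$, are linearly independent over $\Q$. Then $h$ is
$v$-generic for $v=(k-2,1-k,1,0,\ldots,0)$. Take the last two heights so large, and so
close together, that the $\ell+1$ monomials in $x_{n-1},x_n$ are the highest in $S_\ell$.
These have distinct heights. The lowest $k-1$ monomials are $x_1^{\ell-i}x_2^i$ for
$0\le i<k-1$, and also have distinct heights. The next level set contains both
$x_1^{\ell-k+1}x_2^{k-1}$ and $x_1^{\ell-1}x_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Put $d_k=c_k(\lambda)-c_k(\mu)$. By \eqref{eq:mink}, $\sum_kd_ke_h(P_k^\ell)=0$ for every
$v$ and every $v$-generic $h$. Theorem~\ref{thm:exposed} and Lemma~\ref{lem:edge}(ii)
give $d_k=0$ for $\ell<k<N_\ell-\ell$. Lemma~\ref{lem:shortedge} then gives $d_k=0$ for
$k=\ell,\ell-1,\ldots,1$ in turn. The negatives of the same heights give
$d_{N_\ell-k}=0$ for these $k$.
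\end{proof}

\subsection{Unequal degrees}
Fix $\ell<m$. For an $\ell$-reduced $\lambda$ and an $m$-reduced $\mu$, define partitions
$\lambda^\pm$ and $\mu^\pm$ with at most $\ell+1$ parts by
\begin{align*}
c_k(\lambda^+)&=c_k(\lambda), & c_k(\lambda^-)&=c_{N_\ell-k}(\lambda),\\
c_k(\mu^+)&=c_k(\mu), & c_k(\mu^-)&=c_{N_m-k}(\mu)
\end{align*}
for $1\le k\le\ell+1$. Since $N_\ell>2\ell+2$, no column is recorded twice.

\begin{proposition}\label{prop:reduce}
Suppose that $\ell<m$ and $P(\lambda,\ell)\equiv P(\mu,m)$. Then every column of $\lambda$
is recorded in $\lambda^+$ or $\lambda^-$, and likewise for $\mu$. For each sign,
$\lambda^\pm$ and $\mu^\pm$ agree outside their first parts, and
$\ell|\lambda^\pm|=m|\mu^\pm|$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:edge}(i), $e_h(P(\mu,m))=0$ whenever $h$ is $v$-generic with
$|v|>\ell$. So Theorem~\ref{thm:exposed} gives $c_k(\mu)=0$ for $m<k<N_m-m$. For
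$\ell+2\le k\le m$, apply Lemma~\ref{lem:shortedge} in degree $m$. All summands in
\eqref{eq:mink} contribute non-negatively to $e_{\pm h}$, so
$c_k(\mu)=c_{N_m-k}(\mu)=0$. This proves the claim about the columns of $\mu$.

Let $k\le\ell+1$. Take a height that is injective on $S_m$, with lowest variable $x_1$,
say. A monomial with $t$ factors other than $x_1$ has at least $t$ monomials below it,
obtained by changing these factors to $x_1$ one by one. So the lowest $k$ monomials in
$S_m$ are $x_1^{m-\ell}$ times the lowest $k$ in $S_\ell$. Comparing minima of heights
gives
\begin{equation}\label{eq:stable}
\ell P_k^m=\ell P_k^\ell+k(m-\ell)P_1^\ell .
\end{equation}

Substituting \eqref{eq:stable} and its negative in \eqref{eq:mink}, we get
$\ell P(\mu,m)\equiv P(\nu,\ell)$. Here $\nu$ is the $\ell$-reduced partition whose columns
are all recorded in
\[ \nu^\pm=\ell\mu^\pm+\bigl((m-\ell)|\mu^\pm|\bigr). \]
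Since $\ell P(\lambda,\ell)=P(\ell\lambda,\ell)$, Theorem~\ref{thm:polytope} gives
$\nu=\ell\lambda$. The remaining claims follow.
\end{proof}

\section{Short columns}\label{sec:short}

\subsection{An identity in four variables}

\begin{proposition}\label{prop:four}
Let $\ell<m$. Let $\alpha$ and $\beta$ be non-empty partitions with at most $\ell+1$ parts
that agree outside their first parts. Suppose that $s_\alpha\circ s_\ell=s_\beta\circ s_m$
in four variables. Then $\ell=1$, and either $\beta=(1)$ and $\alpha=(m)$, or $m=2$,
$\beta=(1,1)$ and $\alpha=(3,1)$.
\end{proposition}

\begin{proof}
Put $t=\alpha_1-\beta_1$. Comparing degrees gives
\begin{equation}\label{eq:t}
\ell t=(m-\ell)|\beta|.
\end{equation}
Let $D$ be the linear operator with $Ds_\nu=s_{\nu/(1)}$. Set $x_1=1$ and $x_2=q$, and
expand using $s_\nu(X\cup Y)=\sum_\rho s_{\nu/\rho}(X)s_\rho(Y)$. The coefficients of $1$,
$x_3$ and $x_3x_4$ give
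\begin{align}
s_\alpha(A_\ell)&=s_\beta(A_m),\label{eq:0}\\
[\ell]\,(Ds_\alpha)(A_\ell)&=[m]\,(Ds_\beta)(A_m),\label{eq:1}\\
\bigl([\ell]^2D^2s_\alpha+[\ell-1]Ds_\alpha\bigr)(A_\ell)
&=\bigl([m]^2D^2s_\beta+[m-1]Ds_\beta\bigr)(A_m).\label{eq:2}
\end{align}

\emph{Case 1: $\beta_{\ell+1}=0$.} By \eqref{eq:0} and Lemma~\ref{lem:PW}, $t=m-\ell$. So
$|\beta|=\ell$ and $|\alpha|=m$, by \eqref{eq:t}.

Suppose that $\beta_2>0$, and count the occurrences of $e=m+\beta_2-1$ in the multiset
identity of Lemma~\ref{lem:PW}. On the left, elements of $H(\beta)$ are at most $\ell$,
and the rows of $\alpha$ below the first contribute numbers at most $\ell+\beta_2-1$. So
$e$ occurs at most once. On the right, $e$ comes from the last box in the second row of
$\beta$. If $\beta_2\ge2$ it also comes from the first row of $\beta$. If $\beta_2=1$ then
$\alpha$ is a hook of size $m=e$, so $e\in H(\alpha)$. In both cases $e$ occurs at least
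twice, a contradiction.

Hence $\alpha=(m)$ and $\beta=(\ell)$. At $q=1$ the left side of \eqref{eq:2} is
$\ell^2\binom{\ell+m-2}{\ell}+(\ell-1)\binom{\ell+m-1}{\ell}$, and the right side is
obtained by exchanging $\ell$ and $m$. Their difference is
\[ \frac{(\ell+m-2)!}{\ell!\,m!}\,(m-\ell)(\ell-1)(m-1), \]
so $\ell=1$.

\emph{Case 2: $\beta_{\ell+1}>0$.} Pieri's rule in $N$ variables says that
$s_\nu\cdot(x_1^{-1}+\cdots+x_N^{-1})$ equals $Ds_\nu$ if $\nu_N>0$, and equals
$Ds_\nu+s_{(\nu_1,\ldots,\nu_{N-1},-1)}$ if $\nu_N=0$. Put $b_i=\beta_i+m+1-i$. By the
bialternant formula, $s_\beta(A_m)$ is $\prod_{i<j\le m+1}(q^{b_i}-q^{b_j})$ divided by a
polynomial independent of $\beta$. The extra term in Pieri's rule is obtained by changing
$b_{m+1}$ from $0$ to $-1$. So dividing \eqref{eq:1} by \eqref{eq:0} gives
\[ q^{-\ell}[\ell][\ell+1]
=q^{-m}[m]\Bigl([m+1]-\prod_{i=1}^m\frac{[b_i+1]}{[b_i]}\Bigr). \]
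The factors with $i>\ell+1$ have product $[m-\ell]$. Also
\[ [m][m+1]-q^{m-\ell}[\ell][\ell+1]=[m-\ell][m+\ell+1]. \]
Therefore
\[ [m]\prod_{i=1}^{\ell+1}[b_i+1]=[m+\ell+1]\prod_{i=1}^{\ell+1}[b_i]. \]
The factor $[b_1+1]$ can be matched only by $[m+\ell+1]$, and the factor $[b_{\ell+1}]$
only by $[m]$. Thus $\beta_1=\beta_{\ell+1}=\ell$, and so $\beta=(\ell^{\ell+1})$.

Now $s_\alpha(A_\ell)$ is a power of $q$ times $s_{(t)}(A_\ell)$, so Lemma~\ref{lem:PW}
gives $t=m$. By \eqref{eq:t}, $m=(m-\ell)(\ell+1)$, whence $m=\ell+1$. If $\ell=1$ this is
the second solution in the statement.

Suppose that $\ell\ge2$. We set $q=1$ and divide \eqref{eq:2} by \eqref{eq:0}. Since
$\alpha_{\ell+1}\ge2$, Pieri's rule shows that the left side becomes
$\ell^2(\ell+1)^2+\ell^2-1$. By \eqref{eq:1}, $Ds_\beta/s_\beta=\ell$. Taking complements in
a box with $\ell+2$ rows and $\ell$ columns, and using the hook content formula, we find
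\begin{align*}
\frac{D^2s_\beta}{s_\beta}(1^{\ell+2})
&=\frac{s_{(\ell,2)}+s_{(\ell,1,1)}}{s_{(\ell)}}(1^{\ell+2})\\
&=\frac{(\ell+2)(\ell-1)}{2}+\frac{\ell^2(\ell+1)}{2(\ell+2)}
=\ell^2-\frac{2}{\ell+2}.
\end{align*}
So the right side becomes $\ell^2(\ell+1)^2+\ell^2-2(\ell+1)^2/(\ell+2)$. This is smaller
than the left side, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The listed isomorphisms hold: the only one that is not a tautology or a dual is the
classical $\bigwedge^2\Sym^2V\cong\nabla^{(3,1)}V$. Conversely, suppose that
\eqref{eq:iso} holds. If $\ell=m$ then Theorem~\ref{thm:polytope} gives (i). So let
$\ell<m$, and apply Proposition~\ref{prop:reduce}.

Choose a height that is zero on $x_1,\ldots,x_4$ and positive on the other variables.
Give $x_{n-1}$ and $x_n$ distinct heights, so large and so close together that the
monomials in these two variables are the highest in both $S_\ell$ and $S_m$. The lowest
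level set then consists of the monomials in $x_1,\ldots,x_4$, and has more than $\ell+1$
elements. The highest $\ell+1$ level sets are singletons. Hence the parts of $\lambda$,
and those of $\mu$, are constant on each level set other than the lowest.

By Lemma~\ref{lem:initial} and \eqref{eq:char}, the polynomials $s_{\lambda^+}\circ s_\ell$
and $s_{\mu^+}\circ s_m$ in $x_1,\ldots,x_4$ have a Laurent monomial as their ratio. They
are symmetric and have the same degree, so they are equal. By duality the same holds for
$\lambda^-$ and $\mu^-$. At least one of $\mu^+$, $\mu^-$ is non-empty, so
Proposition~\ref{prop:four} gives $\ell=1$. If exactly one is non-empty we obtain (ii) or
(iii).

It remains to exclude $\mu^+=(1^a)$ and $\mu^-=(1^b)$ with $a,b\in\{1,2\}$. By duality we
may assume $a\ge b$. Put $W=\Sym^mV$. Then $\nabla^\mu W\cong\nabla^\lambda V$ is
irreducible, and $\lambda$ has at least four columns. By Pieri's rule,
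\[ \textstyle\bigwedge^aW\otimes\bigwedge^bW^*\cong
\nabla^\mu W\oplus\bigl(\bigwedge^{a-1}W\otimes\bigwedge^{b-1}W^*\bigr). \]
If $a=2$ then $m=2$ and $\bigwedge^2W\cong\nabla^{(3,1)}V$. Again by Pieri's rule, the
adjoint representation of $\SL(V)$ occurs once in $W\otimes W^*$ and twice in
$\nabla^{(3,1)}V\otimes(\nabla^{(3,1)}V)^*$. So if $a=b$ it occurs in $\nabla^\mu W$. If
$a=2$ and $b=1$ then $\bigwedge^2V$ occurs in $\nabla^{(3,1)}V\otimes W^*$ but not in $W$,
so it occurs in $\nabla^\mu W$. These constituents are labelled by partitions with at most
two columns, a contradiction. \qed

\begin{remark}\label{rem:small}
The full strength of $n\ge8$ is used only in Lemma~\ref{lem:probes}. We do not know whether
Theorem~\ref{thm:main} holds for $3\le n\le7$. For $n=3$ a different method is needed. Each
long pair then contains a power of a variable and exposes at most two integers, so only
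$O(m)$ integers are exposed.
\end{remark}

\end{document}
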